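\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ep}{\epsilon}

\title{A short proof of long time existence\\ for weak conical K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Y.~Wang's theorem that the conical
K\"ahler-Ricci flow exists for all time in the weak sense. As usual, the flow
is obtained as a limit of smooth flows. The second order estimate comes from
the maximum principle applied to the length of $dz$, where $z$ is a local
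equation of the divisor, and involves the curvature of no conical or
approximately conical reference metric. The initial metric only has to be
quasi-isometric to the model.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and let
$D$ be a smooth divisor, cut out by a section $S$ of a Hermitian line bundle
with curvature form $\Theta$. Fix $\beta\in(0,1)$ and $\mu\in\mathbb R$. The
conical K\"ahler-Ricci flow
\[
\frac{\partial\omega}{\partial t}=\mu\omega-\Ric(\omega)+2\pi(1-\beta)[D]
\]
was introduced by Chen and Wang \cite{CW1} as a parabolic approach to
K\"ahler-Einstein metrics with cone angle $2\pi\beta$ along $D$; for these
metrics see \cite{Don,CGP,JMR,GP,CDS}. When the flow preserves the class
$[\omega_0]$, we write $\omega=\omega_\phi:=\omega_0+\ddb\phi$, and the
equation becomes
\begin{equation}\label{flow}
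\dot\phi=\log\frac{\omega_\phi^n}{\omega_0^n}+\mu\phi+h+(1-\beta)\log|S|^2
\end{equation}
for some $h\in C^\infty(M)$. We study (\ref{flow}) for arbitrary $\mu$ and
$h$. The setting of Wang's paper \cite{W} is that of an anticanonical divisor,
with $\mu=\beta$.

An \emph{adapted chart} is a unit polydisc $U$ with holomorphic coordinates
$(z,w_2,\dots,w_n)$, defined near $\overline U$, in which $D=\{z=0\}$.
Donaldson's model metric is $\omega_D=\omega_0+\delta_0\ddb|S|^{2\beta}$, with
$\delta_0>0$ small. All we need to know is that it is a smooth metric on
$M\setminus D$ which, in each adapted chart, is uniformly equivalent to
\begin{equation}\label{model}
\omega_0+|z|^{2\beta-2}\,i\,dz\wedge d\bar z .
\end{equation}

\begin{Def}\label{def:potential}
A function $\phi_0\in C^0(M)\cap C^2(M\setminus D)$ is a \emph{weak conical
potential} if $C^{-1}\omega_D\le\omega_{\phi_0}\le C\omega_D$ on
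$M\setminus D$ for some $C$. If moreover $\phi_0$ lies in Donaldson's space
$C^{2,\alpha,\beta}$ \cite{Don}, where $0<\alpha<\min\{1,\frac1\beta-1\}$,
then $\omega_{\phi_0}$ is an \emph{$(\alpha,\beta)$-conical metric}.
\end{Def}

Starting from an $(\alpha,\beta)$-conical metric, \cite[Theorem 1.2]{CW1}
solves (\ref{flow}) for a short time through conical metrics, with potential
in the conical Schauder space $C^{2+\alpha',1+\alpha'/2,\beta}$ for
$\alpha'<\alpha$. This solution is the \emph{strong flow}. The following
weaker notion is \cite[Definition 1.2]{W}.

\begin{Def}\label{def:weak}
A solution $\phi$ of (\ref{flow}) on $(M\setminus D)\times(0,\infty)$ is a
\emph{weak conical K\"ahler-Ricci flow} starting from $\phi_0$, with exponent
$\sigma\in(0,1)$, if for each finite $T$:
\begin{itemize}
\item $\phi\in C^{2+\sigma,1+\sigma/2}_{loc}((M\setminus D)\times(0,T))
\cap C^{\sigma,\sigma/2}(M\times[0,T])$;
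\item $\phi(t)\to\phi_0$ in $C^\sigma(M)$ as $t\to0$;
\item $|\dot\phi|\le C_T$ and $C_T^{-1}\omega_D\le\omega_\phi\le C_T\omega_D$
on $(M\setminus D)\times(0,T]$.
\end{itemize}
\end{Def}

Our purpose is to prove the next theorem. For $(\alpha,\beta)$-conical initial
metrics it is the main result of Wang \cite[Theorem 1.4]{W}.

\begin{thm}\label{main}
Let $\phi_0$ be a weak conical potential. There is a unique weak conical
K\"ahler-Ricci flow $\phi(t)$, $t\in[0,\infty)$, starting from $\phi_0$. It has
every exponent $\sigma<\min\{1,2\beta\}$, and every exponent $\sigma<1$ if
H\"older norms are measured with $\omega_D$. If $\omega_{\phi_0}$ is an
$(\alpha,\beta)$-conical metric, then $\phi$ equals the strong flow for as long
as the latter exists.
\end{thm}

\begin{rmk}
In \cite{W} the exponent $\sigma$ is also denoted $\alpha$, and the proof
there provides an unspecified small value. Our range is optimal up to the
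endpoint; see Remark \ref{endpoint}. Theorem \ref{main} also removes the
$C^{2,\alpha,\beta}$ hypothesis on the initial volume form from the existence
statement of \cite[Theorem 1.9]{W}.
\end{rmk}

\begin{rmk}
Long time existence was obtained independently by Liu and Zhang \cite{LZ1},
for the initial metric $\omega_D$. It was extended to varying K\"ahler classes
in \cite{Shen} and to much rougher initial data in \cite{LZ2,LZZ}. Like
\cite{W}, this line of work takes its second order estimate from the
computations of Guenancia and P\u aun \cite{CGP,GP} on the curvature tensor of
a smoothing of $\omega_D$. Chen and Wang \cite{CW2} proved, using conical
Schauder theory, the stronger statement that the strong flow itself exists for
all time. We do not reprove that statement.
\end{rmk}

As in \cite{W,LZ1}, the weak flow is a limit of smooth ones. For $\ep\ge0$ put
\[
F_\ep(\phi)=\log\frac{\omega_\phi^n}{\omega_0^n}+\mu\phi+h
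+(1-\beta)\log(|S|^2+\ep),
\]
so that (\ref{flow}) reads $\dot\phi=F_0(\phi)$.

\begin{thm}\label{approx}
For $\ep=1,\frac12,\frac14,\dots$ there are smooth solutions $\phi^\ep$ of
$\dot\phi^\ep=F_\ep(\phi^\ep)$ on $M\times[0,\infty)$ which form a decreasing
sequence and converge to the flow of Theorem \ref{main} in
$C^\infty_{loc}((M\setminus D)\times(0,\infty))$.
\end{thm}

The difficulty in these theorems is to compare the evolving metric $\omega$
with $\omega_D$. The usual arguments need a one-sided curvature estimate for a
conical reference metric, either from below \cite{GP} or from above
\cite{JMR,DS}. By (\ref{model}), however, a lower bound for $\omega$ consists
of two separate statements: $\tr_\omega\omega_0\le C$ and
$|z|^{2\beta-2}|dz|^2_\omega\le C$. The first follows from the Schwarz lemma
with a smooth target, as in Chen-Donaldson-Sun \cite{CDS}. For the second we
apply the Bochner formula to
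\[
u=(|S|^2+\ep)^{\beta-1}|dz|^2_\omega .
\]
The unbounded part of the Ricci term cancels the unbounded part of the
Laplacian of the weight (Claim \ref{cancel}), and the maximum principle with a
cutoff function then bounds $u$.

The closest earlier argument is that of Yao \cite{Yao} for K\"ahler-Einstein
metrics, and Wang suggested in \cite{W} that it could be adapted to the flow.
We owe to Yao the plan of improving the bound $\tr_\omega\omega_0\le C$ locally,
and the auxiliary function $(|z|^2+\ep)^\beta$. He estimates the trace of
$\omega$ with respect to a local model metric. This leaves a singular error
term, and the proof needs a second cone angle, a uniform Sobolev inequality
and Moser iteration. Working with $u$ makes all three unnecessary. We have not
seen this use of $u$ elsewhere.

Since we estimate the metric from below, the smoothed initial metrics need
only a lower bound, which Richberg's theorem provides. The upper bound near
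$t=0$ is recovered after passing to the limit. Thus we solve no elliptic
Monge-Amp\`ere equation, and the construction uses neither Ko\l odziej's
estimates, nor conical Harnack or Schauder estimates, nor the strong flow. The
results we quote are the four classical facts listed in Section
\ref{sec:initial}, none of which involves a divisor.

\section{Smoothing the initial potential.}\label{sec:initial}

\begin{Def}[Conventions]
The letters $C,c$ denote positive constants which may change from line to line.
They may depend on the background data, on $\phi_0$ and on a finite time $T$,
but not on $\ep$. For a family of K\"ahler metrics $\omega(t)$ we write
$\Delta=\tr_\omega\ddb$ and $\Box=\partial_t-\Delta$. Norms and inner products
of tensors are taken with $\omega(t)$ unless another metric is indicated.
\end{Def}

We shall use the following facts.

\begin{enumerate}
\item[(A)] (Richberg \cite{Ri}; see \cite[\S2]{Dem}.) Let $\gamma$ be a
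continuous real $(1,1)$-form, and let $f\in C^0(M)$ satisfy $\ddb f\ge\gamma$
as currents. For each $\delta>0$ there is $\tilde f\in C^\infty(M)$ with
$f\le\tilde f\le f+\delta$ and $\ddb\tilde f\ge\gamma-\delta\omega_0$.

\item[(B)] (Cao \cite{Cao}; see also \cite{TZ,BG}.) For $f\in C^\infty(M)$,
the equation $\dot\phi=\log(\omega_\phi^n/\omega_0^n)+\mu\phi+f$ has a smooth
solution on $M\times[0,\infty)$, with $\omega_\phi>0$, starting from any smooth
K\"ahler potential.

\item[(C)] (Interior Evans-Krylov and Schauder estimates; see \cite{Gill,BG}.)
Consider a family of smooth solutions of the equation in (B) on an open set
$V\times I$, with $f$ ranging over a bounded subset of $C^\infty(V)$. If
$|\phi|\le C$ and $C^{-1}\omega_0\le\omega_\phi\le C\omega_0$, then the family
is bounded in $C^\infty_{loc}(V\times I)$.

\item[(D)] (Chern-Lu \cite{Lu}; for flows see \cite{ST}.) Let $\omega(t)$ be
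K\"ahler metrics on a complex manifold and put
$\theta=\partial_t\omega+\Ric(\omega)$. Let $f$ be a holomorphic map to a
K\"ahler manifold $(N,\eta)$ with bisectional curvature at most $K\ge0$, and
put $H=\tr_\omega f^*\eta$. Wherever $H>0$,
\begin{equation}\label{CL}
\Box\log H\le-\frac{\langle\theta,f^*\eta\rangle}{H}+KH .
\end{equation}
Indeed $\partial_tH=-\langle\partial_t\omega,f^*\eta\rangle$, the Bochner
formula gives
$\Delta H\ge|\nabla df|^2+\langle\Ric(\omega),f^*\eta\rangle-KH^2$, and
$|\partial H|^2\le H|\nabla df|^2$ by the Cauchy-Schwarz inequality.
\end{enumerate}

Fix finitely many adapted charts $U_k$, with first coordinates $z_k$, and
functions $\chi_k\in C_c^\infty(U_k)$, $0\le\chi_k\le1$, such that the sets
$\{\chi_k=1\}$ cover a neighbourhood of $D$. For $0\le\ep\le1$ define
\begin{equation}\label{gamma}
\gamma_\ep=\omega_0+(|S|^2+\ep)^{\beta-1}
\sum_k\chi_k^2\,i\,dz_k\wedge d\bar z_k .
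\end{equation}
These Hermitian forms need not be closed, and we never compute their
curvature. By (\ref{model}), $\gamma_0$ is uniformly equivalent to $\omega_D$.
Moreover
\begin{equation}\label{gammavol}
\omega_0\le\gamma_\ep\le\gamma_0,\qquad
\gamma_\ep^n\ge c\,(|S|^2+\ep)^{\beta-1}\omega_0^n .
\end{equation}
Where some $\chi_k=1$, the last inequality follows from the identity
$(\omega_0+\lambda\,i\,dz\wedge d\bar z)^n
=(1+\lambda|dz|^2_{\omega_0})\,\omega_0^n$. Elsewhere it holds because
$|S|\ge c$.

\begin{lem}\label{initial}
Let $\phi_0$ be a weak conical potential. For $\ep=1,\frac12,\frac14,\dots$
there are $\psi^\ep\in C^\infty(M)$ such that
\[
\phi_0+\tfrac\ep2\le\psi^\ep\le\phi_0+\ep,\qquad
\omega_{\psi^\ep}\ge c\,\gamma_\ep .
\]
In particular $\psi^{\ep/2}\le\psi^\ep$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{initial}]
Choose $c$ with $\omega_{\phi_0}\ge2c\gamma_0$ on $M\setminus D$. Bounded
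plurisubharmonic functions extend across divisors, so $\omega_{\phi_0}$ is a
positive current on $M$. As $D$ has measure zero, it follows that
$\omega_{\phi_0}\ge2c\gamma_\ep$ as currents on $M$. Apply (A) with
$f=\phi_0+\frac\ep2$, $\gamma=2c\gamma_\ep-\omega_0$ and
$\delta=\min\{c,\frac\ep2\}$.
\end{proof}

\section{The smooth flows and their estimates.}

By (B), for each $\ep=1,\frac12,\frac14,\dots$ there is a smooth solution on
$M\times[0,\infty)$ of
\begin{equation}\label{smoothflow}
\dot\phi^\ep=F_\ep(\phi^\ep),\qquad\phi^\ep(0)=\psi^\ep .
\end{equation}

One comparison lemma will give the upper bound for these potentials, a barrier
at $t=0$, and uniqueness. It is proved with Tsuji's barrier $\log|S|^2$
\cite{Ts}; compare \cite{Jef,W}. Call a function $v$ on
$(M\setminus D)\times[0,T]$ \emph{admissible} if it is bounded and continuous
and if, for $t>0$, it is $C^2$ in space, $C^1$ in time and satisfies
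$\omega_v\ge c_v\omega_0$ for a constant $c_v>0$.

\begin{lem}\label{comparison}
Let $\ep\ge0$, and let $v_1,v_2$ be admissible, with $\dot v_1\le F_\ep(v_1)$
and $\dot v_2\ge F_\ep(v_2)$ for $t>0$. If $v_1\le v_2$ at $t=0$, then
$v_1\le v_2$ on $(M\setminus D)\times[0,T]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{comparison}]
Choose $A>0$ with $\Theta\le A\omega_{v_2}$ for $t>0$. For $\delta>0$ the
function
\[
W=e^{-\mu t}(v_1-v_2)+\delta\log|S|^2-\delta(nA+1)t
\]
tends to $-\infty$ near $D$, so it attains its maximum. Suppose this happens at
a positive time. Since $\ddb\log|S|^2=-\Theta$ off $D$, at that point we have
$\omega_{v_1}\le\omega_{v_2}+\delta e^{\mu t}\Theta
\le(1+\delta Ae^{\mu t})\,\omega_{v_2}$. Hence
\[
0\le\dot W\le e^{-\mu t}\log\frac{\omega_{v_1}^n}{\omega_{v_2}^n}
-\delta(nA+1)\le-\delta ,
\]
which is absurd. So the maximum occurs at $t=0$, and
$W\le\delta\sup\log|S|^2$. Let $\delta\to0$.
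\end{proof}

The next lemma contains all the uniform estimates. Put
$a(t)=\int_0^te^{-\mu s}ds$.

\begin{lem}\label{estimates}
On $M\times[0,T]$ the solutions of (\ref{smoothflow}) satisfy
\begin{enumerate}
\item[(i)] $\dot\phi^\ep\ge-C$ and
$a(t)\dot\phi^\ep\le\phi^\ep-\psi^\ep+nt$;
\item[(ii)] $\phi_0-Ct\le\phi^{\ep/2}\le\phi^\ep\le C$;
\item[(iii)] $c\,\gamma_\ep\le\omega_{\phi^\ep}
\le Ce^{\dot\phi^\ep}\gamma_\ep$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{estimates}]
Write $\phi=\phi^\ep$, $\psi=\psi^\ep$ and $\omega=\omega_\phi$.

\medskip
\emph{Step 1: the potential.} Lemma \ref{initial} and (\ref{gammavol}) give
$\dot\phi(0)=F_\ep(\psi)\ge-C$. Differentiating (\ref{smoothflow}) gives
$\Box\dot\phi=\mu\dot\phi$, so $\dot\phi\ge-C$ by the maximum principle. Next,
$a'+\mu a=1$ and $\Delta(\phi-\psi)=n-\tr_\omega\omega_\psi$. So, as in
\cite{TZ},
\[
\Box\big(a\dot\phi-(\phi-\psi)-nt\big)=-\tr_\omega\omega_\psi<0 .
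\]
The function in parentheses vanishes at $t=0$, and (i) follows.

The lower bound in (ii) is obtained by integrating $\dot\phi\ge-C$. Since
$F_{\ep/2}\le F_\ep$ and $\psi^{\ep/2}\le\psi^\ep$, Lemma \ref{comparison}
gives $\phi^{\ep/2}\le\phi^\ep$. Hence every $\phi^\ep$ lies below the smooth
function $\phi^1$, which proves (ii). (Decreasing approximations are used in
this way in \cite{GZ}.)

\medskip
\emph{Step 2: the twisting form.} Put $\ell=\log(|S|^2+\ep)$. Applying $\ddb$
to (\ref{smoothflow}), we get
\begin{equation}\label{theta}
\theta:=\partial_t\omega+\Ric(\omega)=\mu\omega+\kappa+(1-\beta)\,\ddb\ell ,
\end{equation}
where $\kappa=\Ric(\omega_0)-\mu\omega_0+\ddb h$ is a fixed smooth form. We
claim that
\begin{equation}\label{ell}
\ddb\ell\ge-C\omega_0\ \text{ on }M,\qquad
\ddb\ell\le C\omega_0\ \text{ on }\ker dz_k\subset T^{1,0}U_k .
\end{equation}
By continuity it is enough to check this off $D$. Put $s=\log|S|^2$ and
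$q=|S|^2/(|S|^2+\ep)\in(0,1)$. Then
\[
\ddb\ell=-q\,\Theta+q(1-q)\,i\,\partial s\wedge\bar\partial s ,
\]
which gives the first inequality. In $U_k$ we have $s=\log|z_k|^2+\rho_k$ with
$\rho_k$ smooth on $\overline U_k$. So $\partial s$ agrees on $\ker dz_k$ with
the bounded form $\partial\rho_k$, which gives the second.

\medskip
\emph{Step 3: comparison with $\omega_0$.} Let $H=\tr_\omega\omega_0$. By
(\ref{theta}) and (\ref{ell}), $\theta\ge\mu\omega-C\omega_0$. As
$\langle\omega_0,\omega_0\rangle\le H^2$, inequality (\ref{CL}) for the
identity map to $(M,\omega_0)$ gives $\Box\log H\le-\mu+AH$, with $A>0$
independent of $\ep$. By (i), $\Box\phi=\dot\phi-n+H\ge H-C$. Therefore
\[
\Box\big(\log H-(A+1)\phi\big)\le C-H .
\]
Consider a maximum point of $\log H-(A+1)\phi$ on $M\times[0,T]$. There
$H\le C$, by this inequality if $t>0$ and by Lemma \ref{initial} if $t=0$.
Since $|\phi|\le C$, we conclude that
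\begin{equation}\label{rough}
\tr_\omega\omega_0\le C\quad\text{on }M\times[0,T].
\end{equation}

\medskip
\emph{Step 4: the normal direction.} Fix $k$ and write $U,z,\chi$ for
$U_k,z_k,\chi_k$. On $U\times[0,T]$ consider the smooth positive function
\[
u=(|S|^2+\ep)^{\beta-1}|dz|^2 .
\]

\begin{clm}\label{cancel}
$\Box\log u\le C$.
\end{clm}

At a given point, choose an $\omega$-unitary frame $\xi_1,\dots,\xi_n$ with
$\xi_2,\dots,\xi_n\in\ker dz$. Inequality (\ref{CL}) for the map
$z:U\to\mathbb C$, whose target is flat, says that
$\Box\log|dz|^2\le-\theta_{1\bar1}$. Since
$\log u=\log|dz|^2-(1-\beta)\ell$, equation (\ref{theta}) gives
\begin{align*}
\Box\log u
&\le-\mu-\kappa_{1\bar1}-(1-\beta)\,\ell_{1\bar1}
 +(1-\beta)\sum_{j=1}^n\ell_{j\bar j}\\
&=-\mu-\kappa_{1\bar1}+(1-\beta)\sum_{j=2}^n\ell_{j\bar j}.
\end{align*}
The term $\ell_{1\bar1}$ has cancelled, and the remaining derivatives of $\ell$
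are along $\ker dz$. By (\ref{ell}) the right side is at most
$|\mu|+C\sum_j|\xi_j|^2_{\omega_0}=|\mu|+C\tr_\omega\omega_0$. The claim now
follows from (\ref{rough}).

It remains to localize. By (\ref{rough}) again,
$|\partial\chi|^2+|\Delta\chi|\le C$, so $\Box\log\chi^2\le C\chi^{-2}$ where
$\chi>0$. The function $b=(|z|^2+\ep)^\beta$ satisfies $0\le b\le2$ and
\[
\Delta b=\beta(\beta|z|^2+\ep)(|z|^2+\ep)^{\beta-2}|dz|^2
\ge\beta^2(|z|^2+\ep)^{\beta-1}|dz|^2\ge c\,u .
\]
Together with Claim \ref{cancel}, this gives
\begin{equation}\label{key}
\Box\big(\log(\chi^2u)+b\big)\le\frac{C}{\chi^2}-c\,u
\quad\text{on }\{\chi>0\}\times[0,T].
\end{equation}
The function $\log(\chi^2u)+b$ tends to $-\infty$ at the boundary of
$\{\chi>0\}$, so it has a maximum point. There $\chi^2u\le C$: this follows
from (\ref{key}) if $t>0$, and from $\chi^2u\le\tr_\omega\gamma_\ep$ and Lemma
\ref{initial} if $t=0$. As $b$ is bounded, $\chi^2u\le C$ everywhere.

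Summing over $k$ and adding (\ref{rough}), we obtain
$\tr_\omega\gamma_\ep\le C$. So the eigenvalues of $\omega$ with respect to
$\gamma_\ep$ are at least $c$. By (\ref{smoothflow}), (ii) and
(\ref{gammavol}), their product is at most $Ce^{\dot\phi}$. This proves (iii).
\end{proof}

\section{Local H\"older estimate.}

H\"older continuity follows from a bound on the complex Hessian by restricting
to coordinate discs. The one variable estimate involved is standard; compare
\cite[Lemma 2.1]{GS}.

\begin{lem}\label{holder}
Let $f\in C^2(M\setminus D)$ satisfy $|f|\le K$ and
$-K\omega_D\le\ddb f\le K\omega_D$. Let $0<\tau<1$ and $\tau\le2\beta$. Then
$f$ extends to $M$ with $\|f\|_{C^\tau(M)}\le C_\tau K$. Moreover
$|df|_{\omega_D}\le CK$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{holder}]
We may assume $K=1$, and we allow $C$ to depend on $\tau$. In an adapted chart
fix $w$, and regard $f$ as a function on the punctured disc $0<|z|<1$. Then
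$g=f_{z\bar z}$ satisfies $|g|\le C|z|^{2\beta-2}\le C|z|^{\tau-2}$. Its
logarithmic potential
\[
P(z)=\frac1\pi\int_{|\zeta|<1}\log|z-\zeta|^2\,g(\zeta)\,dA(\zeta)
\]
satisfies $|P|\le C$, because $g$ is bounded in $L^p$ for some $p>1$. Also
\[
|P_z|\le C\int_{\mathbb C}\frac{|\zeta|^{\tau-2}}{|z-\zeta|}\,dA(\zeta)
=C'|z|^{\tau-1},
\]
where the integral converges since $0<\tau<1$ and is evaluated by scaling. The
function $f-P$ is bounded and harmonic on the punctured disc. So it extends
harmonically across $0$, and its gradient is at most $C$ for $|z|\le\frac12$.

On a disc in the $w_j$ direction with $z\ne0$ we have
$|f_{w_j\bar w_j}|\le C$, and the same decomposition bounds $f_{w_j}$. Thus, on
the polydisc of radius $\frac12$,
\begin{equation}\label{gradient}
|f_z|\le C|z|^{\tau-1},\qquad|f_{w_j}|\le C .
\end{equation}
In charts away from $D$ the whole gradient is bounded for the same reason.
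Integrating (\ref{gradient}) along radii and circular arcs in $z$, and along
segments in $w$, gives
$|f(z,w)-f(z',w')|\le C(|z-z'|^\tau+|w-w'|)$. Finally, (\ref{gradient}) with
$\tau=\beta$ says that $|df|_{\omega_D}\le C$.
\end{proof}

\section{Passage to the limit and proofs of Theorems \ref{main} and
\ref{approx}.}

\begin{proof}[Proof of Theorems \ref{main} and \ref{approx}]
Let $T<\infty$ be arbitrary.

\medskip
\emph{Step 1: convergence.} By Lemma \ref{estimates}(ii), $\phi^\ep$ decreases
on $(M\setminus D)\times[0,\infty)$ to a function $\phi$, which is bounded for
$t\le T$. By (i) and (ii), $\dot\phi^\ep\le C/t$. So by (iii) the metrics
$\omega_{\phi^\ep}$ are uniformly equivalent to $\omega_0$ on each compact
subset of $(M\setminus D)\times(0,\infty)$, and by (C) the convergence is
smooth there. Hence $\phi$ is a smooth solution of (\ref{flow}) on this set,
and for $0<t\le T$
\begin{equation}\label{limit}
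\dot\phi\ge-C,\qquad a(t)\dot\phi\le\phi-\phi_0+nt,\qquad
c\,\omega_D\le\omega_\phi\le Ce^{\dot\phi}\omega_D .
\end{equation}

\medskip
\emph{Step 2: bounds up to $t=0$.} Each $\phi^\ep$ is smooth, so there are
constants $C_\ep$ with
\[
\phi_0-Ct\le\phi\le\phi^\ep\le\phi_0+\ep+C_\ep t .
\]
Thus $\phi(t)\to\phi_0$ uniformly as $t\to0$, and $\phi$ is admissible. The
number $L=\sup_{M\setminus D}F_0(\phi_0)$ is finite, because
$\omega_{\phi_0}\le C\omega_D$. The function
$v=\phi_0+L\int_0^te^{\mu s}ds$ is admissible and satisfies
\[
\dot v=L+\mu(v-\phi_0)\ge F_0(v).
\]
Lemma \ref{comparison} gives $\phi\le v\le\phi_0+Ct$. Since $a(t)\ge ct$, the
second inequality in (\ref{limit}) now yields $\dot\phi\le C$. Therefore
\begin{equation}\label{final}
|\dot\phi|\le C,\qquad C^{-1}\omega_D\le\omega_\phi\le C\omega_D
\qquad\text{on }(M\setminus D)\times(0,T].
\end{equation}

\medskip
\emph{Step 3: H\"older continuity.} Let $\sigma<\tau<\min\{1,2\beta\}$. By
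(\ref{final}), Definition \ref{def:potential} and Lemma \ref{holder}, the
functions $\phi(t)$, $0\le t\le T$, extend to $M$ and are bounded in
$C^\tau(M)$. They are also uniformly Lipschitz in $t$. So
$\phi\in C^{\sigma,\sigma/2}(M\times[0,T])$, and interpolation between $C^0$
and $C^\tau$ gives
\[
\|\phi(t)-\phi_0\|_{C^\sigma(M)}\le Ct^{1-\sigma/\tau}.
\]
For the distance of $\omega_D$ the same argument applies with $\tau=1$, by the
last assertion of Lemma \ref{holder}. Hence $\phi$ is a weak conical
K\"ahler-Ricci flow on $[0,\infty)$ with the stated exponents.

\medskip
\emph{Step 4: uniqueness.} Any weak flow starting from $\phi_0$ is an
admissible solution of (\ref{flow}) on $[0,T]$. So is the strong flow, if it
exists on $[0,T]$: its potential is continuous on $M\times[0,T]$ and is a
classical solution off $D$, and its metrics are uniformly equivalent to
$\omega_D$. Lemma \ref{comparison} with $\ep=0$, applied in both directions,
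shows that each of these solutions equals $\phi$.
\end{proof}

\begin{rmk}\label{endpoint}
With the ordinary H\"older norms no exponent $\sigma>2\beta$ is possible, even
at $t=0$. Indeed, on a disc transverse to $D$, the bound
$\omega_{\phi_0}\ge c\,\omega_D$ and Jensen's formula show that the mean of
$\phi_0$ over $|z|=r$ exceeds its value at $z=0$ by at least
$cr^{2\beta}-Cr^2$.

If $2\beta<1$, Lemma \ref{holder} also bounds $\phi(t)$ in $C^{2\beta}(M)$. If
in addition $\omega_{\phi_0}$ is $(\alpha,\beta)$-conical, then $\phi$ is the
strong flow for small $t$, so
$\sup|\ddb(\phi(t)-\phi_0)|_{\omega_D}\to0$ as $t\to0$. Lemma \ref{holder},
applied to $\phi(t)-\phi_0$, then gives convergence in $C^{2\beta}(M)$. In this
case the endpoint $\sigma=2\beta$ is allowed as well.
\end{rmk}

\end{document}
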